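\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}^{\infty}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}^{\infty}}
\newcommand{\ste}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\MQ}{\mathcal{Q}^*}
\newcommand{\MP}{\mathcal{P}^*}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\TMF}{\mathit{TMF}}
\newcommand{\mm}{/\!\!/}

\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem{nota}[de]{Notation}
\theoremstyle{plain}
\newtheorem{thm}[de]{Theorem}
\newtheorem{lemma}[de]{Lemma}
\newtheorem{pro}[de]{Proposition}
\newtheorem{corr}[de]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rk}[de]{Remark}
\newtheorem{ex}[de]{Example}

\title[$\tmf\wedge BV$]{Ossa splitting at height two and connective topological modular forms of elementary abelian $2$-groups}
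\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We split $\tmf\wedge BV$ into indecomposable $\tmf$-modules, for every elementary abelian $2$-group $V$. The module $\tmf\wedge(\RP)^{\wedge k}$ has one principal summand, which we construct as an explicit extension. Every other summand is an Eilenberg--Mac Lane spectrum or, up to suspension, an Adams cover of one of three fixed modules, and we give the multiplicities. This is the analogue for $\tmf$ of the theorems of Ossa for $ku$ and of Stolz and Yu for $ko$. The proof takes place in the category of $\tmf$-modules modulo Eilenberg--Mac Lane modules, and rests on the Real orientation of $\tmf_1(3)$.
\end{abstract}

\maketitle

The connective $K$-theories of elementary abelian $2$-groups are governed by splittings of spectra. Ossa \cite{Oss} proved that $ku\wedge(\RP)^{\wedge k}$ is the wedge of $\Sigma^{2k-2}ku\wedge\RP$ and of Eilenberg--Mac Lane spectra. For $ko$, the suspension must be replaced by the $(k-1)$st Adams cover. This is due to Stolz and Yu \cite{Yu}, and Bruner \cite{Bru} explained it by an idempotent in the stable category of $\ste(1)$-modules. The resulting groups were analysed by Bruner and Greenlees \cite{BG} and by Powell \cite{Pow}. Ricka \cite{Ric} treated $ku$ and $ko$ together, by computing the $k\mathbb{R}$-cohomology of these groups.

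At greater heights, the complex oriented side of the subject goes back to Johnson and Wilson \cite{JW}. Much less is known for $\tmf$, the height two counterpart of $ko$. The group of order two was studied by Bailey and Ricka \cite{BaR} and by Chua \cite{Chu}. Davis and Mahowald \cite{DM} determined $\tmf^{8*}(\RP\times\RP)$ in positive degrees. In arbitrary rank, Bhattacharya, Bobkova and Thomas \cite{BBT} computed the $P^1_2$-Margolis homology. To our knowledge, no decomposition into indecomposables was known in arbitrary rank. We give one here.

Everything is localized at $2$. Put $P=\tmf\wedge\RP$, and write products over $\tmf$ by juxtaposition. If $V$ has rank $r$, then $\tmf\wedge BV$ is the wedge of $\binom rk$ copies of $P^k$ for $1\le k\le r$. We work in the category $\Ccal$ of $\tmf$-modules modulo maps which factor through a wedge of suspensions of $H\F_2$. A splitting in $\Ccal$ amounts to an actual splitting of modules, up to such a wedge (Lemma \ref{lem:red}). The answer involves four ingredients.
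\begin{itemize}
\item The fibre $D$ of $\tmf\to H\F_2$. In $\Ccal$, the module $D^aX$ is the $a$th Adams cover of $X$.
\item The part $\Gamma X$ of $X$ which is torsion for $v_0$ and $v_1^4$. This is a connective version of the second monochromatic layer.
\item The module $B=\tmf\wedge(S^1\cup_2e^2\cup_\eta e^4\cup_\nu e^8)$.
\item The modules $T_j=(S^{j\rho}\wedge\tmf_1(3))^{hC_2}$, where $\rho$ is the regular representation. These are twisted forms of $\tmf_0(3)$.
\end{itemize}
Let $J_k$ be $\{k,k+1\}$ if $k$ is even, $\{k,k+2\}$ if $k\equiv1\bmod4$, and $\{k\}$ if $k\equiv3\bmod 4$. For $k\geq3$, put $b=q+q^2$ and define integers $n_{k,j}$ by
\begin{equation}\label{eq:n}
\sum_jn_{k,j}q^j=\frac{(q^3+b)^k-q^{3k}-\sum_{e=1,2}\sum_{m\ge0}2^m\binom{k}{2m+e}q^{3(k-m-e)}b^e}{1+q+q^2+q^3}-\sum_{j\in J_k}q^j .
\end{equation}

\begin{thm*}[Theorem \ref{thm:main}]
There are modules $Y_k$ such that, in $\Ccal$, one has $P\cong Y_1$, $P^2\cong Y_2\oplus2\,\Gamma DB$, and for $k\geq3$
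$$P^k\cong Y_k\oplus\bigoplus_{e=1,2}\ \bigoplus_{m\geq0}2^m\binom{k}{2m+e}\,\Gamma D^{k-m-e}B^e\ \oplus\ \bigoplus_jn_{k,j}\,\Gamma T_j .$$
All the summands are indecomposable, and $\Gamma T_j\cong\Sigma^{-16j}D^{3j}\Gamma T_0$.
\end{thm*}

The principal summand $Y_k$ is constructed in Definition \ref{de:Y}. For $k\geq3$ it is an extension of the $k$th Adams cover of the $v_0$-torsion part of $\tmf$ by the one or two modules $\Gamma T_j$ with $j\in J_k$. In contrast with height one, the $Y_k$ are not Adams covers of one another (Remark \ref{rk:distinct}). Since the splitting is $\tmf$-linear, it decomposes both $\tmf_*(BV)$ and $\tmf^*(BV)$. We do not tabulate the homotopy groups of the individual summands.

The proof goes through the following multiplication table, which is of interest in its own right.

\begin{thm*}[Theorem \ref{thm:table}]
There are isomorphisms in $\Ccal$
\begin{align*}
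\Gamma P&\cong\Gamma D\oplus\Gamma B, & \Gamma B^3&\cong2\,\Gamma DB\oplus\Gamma T_3,\\
\Gamma DT_j&\cong\Gamma T_{j+3}, & \Gamma BT_j&\cong\Gamma T_{j+1}\oplus\Gamma T_{j+2}.
\end{align*}
\end{thm*}

The two isomorphisms on the right have an algebraic precursor. Up to a shift, the homology of $B$ is dual to that of the Brown--Gitler spectrum $bo_1$. Behrens, Bhattacharya and Culver \cite{BBC} proved the corresponding splittings for the homology of $bo_1$, in the derived category of $\ste(2)_*$-comodules with $v_2$ inverted, using machine computations of Ext. Our statements concern spectra, and $v_2$ is not inverted. The proofs use only Margolis homology.

As consequences, we split $\tmf\wedge BG$ for every finite group $G$ with elementary abelian Sylow $2$-subgroups, and we give a closed formula for the $K(2)$-localization of $\tmf\wedge BV$.

Section \ref{sec:stable} sets up $\Ccal$ and $\Gamma$; the model here is Bruner's treatment of $\ste(1)$-modules. Section \ref{sec:real} computes the Margolis homology of $T_j$. It relies on a height two version of Ricka's formula $\mathbb{Q}_1=aSq^2+\sigma^{-1}Q_1$ for the equivariant Milnor operation. Section \ref{sec:torsion} proves the multiplication table, which decomposes $\Gamma P^k$. Section \ref{sec:split} determines which summands of $\Gamma P^k$ split off $P^k$ itself, and draws the consequences.

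\tableofcontents

\section{The stable category of $\tmf$-modules}\label{sec:stable}

This section provides a criterion, Proposition \ref{pro:recognition}, for recognizing isomorphisms between torsion parts.

\subsection{Conventions}
A module means a $\tmf$-module. We write $\one=\tmf$, $XY=X\otimes Y=X\wedge_{\tmf}Y$, and $X^\vee$ for the dual module. Put $\F=\F_2$ and $H=H\F$. Let $H_*X=\pi_*(H\otimes X)$, and let $H^*X$ be its dual. The mod $2$ cohomology of $\tmf$ is $\ste\mm\ste(2)$ \cite{Mat}. Hence $H^*H=\ste(2)$, and for a spectrum $X$ the $\ste(2)$-module $H^*(\tmf\wedge X)$ is the usual cohomology of $X$.

A module is of \emph{finite type} if it is bounded below and its homotopy groups are finitely generated over $\Z_{(2)}$. Such a module is zero if its homology is zero, and is a finite cell module if its homology is finite. In particular $H$ is dualizable, and $H^\vee\simeq\Sigma^{-23}H$. An \emph{EM module} is a wedge of suspensions of $H$.

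\begin{nota}
The operations $Q_0,Q_1,Q_2,P^1_2\in\ste(2)$ have degrees $1,3,7,6$ and square to zero. We write $\MQ X$ for the $Q_2$-homology and $\MP X$ for the $P^1_2$-homology of $H^*X$. Exterior algebras are denoted $E[\dots]$. The quotient Hopf algebra
$$\Lambda=\ste(2)/(Q_0,Q_1,Q_2,P^1_2)$$
is exterior on $Sq^2$ and $Sq^4$.
\end{nota}

We use three standard facts.
\begin{enumerate}
\item[(M1)] A bounded below $\ste(2)$-module is free if and only if it is acyclic for these four operations. It is free over $\ste(1)$ if and only if it is $Q_0$- and $Q_1$-acyclic \cite[Theorem 19.6]{Mar}.
\item[(M2)] The $Q_i$-homologies satisfy the K\"unneth formula. The operation $Q_2$ is central in $\ste(2)$, so $\MQ X$ is an $\ste(2)$-module. The coproduct of $P^1_2$ is $P^1_2\otimes1+Q_1\otimes Q_1+1\otimes P^1_2$, and $E[Q_1,P^1_2]$ and $E[Q_1,Q_2,P^1_2]$ are sub-Hopf algebras.
\item[(M3)] If an $\ste(2)$-module $M$ is free over some subalgebra, then so is $M\otimes N$ for every $\ste(2)$-module $N$. To see this, filter $N$ by powers of the augmentation ideal.
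\end{enumerate}

\subsection{Modules modulo Eilenberg--Mac Lane modules}
Call a module \emph{reduced} if its homology has no free summand.

\begin{lemma}\label{lem:red}
\begin{enumerate}
\item If $G$ is an EM module, then maps $X\to G$ and maps $G\to X$ correspond bijectively to $\ste(2)$-linear maps in homology.
\item Every module $X$ is the wedge of an EM module and a reduced module $X^{red}$.
\item Suppose that a map between reduced modules is invertible modulo maps factoring through EM modules. Then it is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
For maps into $G$, (1) is the adjunction between $\tmf$-modules and $H$-modules. For maps out of $G$ we may assume $G=H$. Both sides are then homology theories in $X$. They agree on $\one$, because $H^\vee\to\one$ is onto in homology.

For (2), write $H_*X$ as the sum of a free module and a module without free summand \cite[Proposition 13.13]{Mar}, and realize the inclusion and the projection by (1).

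If $X$ is reduced, a composite $G\to X\to G$ sends $H_*G$ into its radical, so it is nilpotent by (1). Thus every self-map of $X$ factoring through an EM module is nilpotent, which gives (3).
\end{proof}

\begin{de}
Let $\Ccal$ be the quotient of the homotopy category of modules by the maps which factor through an EM module. An object of $\Ccal$ is of finite type if it is isomorphic in $\Ccal$ to a module of finite type.
\end{de}

Call a cofibre sequence \emph{exact} if it is short exact in homology. Since $\ste(2)$ is self-injective, Lemma \ref{lem:red}(1) shows that EM modules are both projective and injective for exact sequences. There are enough of them, because $H^\vee\otimes X\to X$ is onto and $X\to H\otimes X$ is injective in homology. In this Frobenius situation the quotient is triangulated; see \cite{Bel}, \cite[Corollary 7.4]{NP}, or \cite{BS} for the tensor setting. The triangles of $\Ccal$ come from the exact sequences, and the shift is
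$$X[1]=\mathrm{cofibre}(X\to H\otimes X)=\Sigma DX .$$
Wedges and $\otimes$ descend to $\Ccal$, and $\otimes$ preserves triangles in each variable. Homotopy colimits of sequences in $\Ccal$ are ordinary telescopes, and idempotents split. Homology is an exact functor from $\Ccal$ to the stable category of $\ste(2)$-modules, and it preserves sums. Objects of finite type are closed under cones and products. From now on, cones and fibres are taken in $\Ccal$.

The formula for the shift shows that $D$ is invertible in $\Ccal$. The module $H^*D$ is the desuspended augmentation ideal of $\ste(2)$. Its homologies for $Q_0,Q_1,Q_2,P^1_2$ are therefore one-dimensional, in degrees $0,2,6,5$.

\subsection{The torsion functor}
The classes $h_0\in\mathrm{Ext}^{1,1}_{\ste(2)}$ and $w_1\in\mathrm{Ext}^{4,12}_{\ste(2)}$ are permanent cycles in the Adams spectral sequence of $\tmf$, and $w_1$ restricts to $v_1^4$ over $E[Q_1]$ \cite{BrR}. They are represented by maps
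$$v_0:\one\to D,\qquad w:\one\to\Sigma^{-8}D^4 .$$
The first is an isomorphism on $Q_0$-homology, and the second on $Q_1$-homology.

Let $v:\one\to I$ be one of these maps. Let $\one/v$ be its cone, $\one[v^{-1}]$ the telescope of $\one\to I\to I^2\to\cdots$, and $\Gamma_v$ the fibre of $\one\to\one[v^{-1}]$. The map $v^{\otimes2}\otimes\one/v$ is zero, so $\one/v\otimes\one[v^{-1}]=0$. Moreover
\begin{equation}\label{eq:koszul}
X\otimes\one/v=0\quad\Longrightarrow\quad X\otimes\Gamma_v=0,
\end{equation}
since the hypothesis says that $X\otimes v$ is invertible.

\begin{de}
Put $\Gamma=\Gamma_{v_0}\Gamma_w$ and $K=\one/v_0\otimes\one/w$. Let $L$ be the cone of $\Gamma\to\one$.
\end{de}

The object $L$ is an extension of $\one[v_0^{-1}]$ by $\Gamma_{v_0}\otimes\one[w^{-1}]$, so $KL=0$. By \eqref{eq:koszul}, $KX=0$ implies $\Gamma X=0$. In particular $\Gamma L=0$, and $\Gamma\to\one\to L$ is an idempotent triangle \cite{BF}. Thus $\Gamma X\otimes\Gamma Y=\Gamma XY$, and every map $\Gamma X\to LY$ is zero. The object $K$ is finite, and is $Q_0$- and $Q_1$-acyclic.

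\begin{lemma}\label{lem:torsion}
Let $X$ be of finite type.
\begin{enumerate}
\item If $X$ is $Q_0$-acyclic, then $\Gamma_{v_0}X=X$.
\item If $X$ is $Q_0$- and $Q_1$-acyclic, then $\Gamma X=X$.
\item If $X$ is $Q_1$-acyclic, then $L\Gamma_{v_0}X=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $H^*X$ vanishes below degree $d$ and is free over $\ste(n)$, with $n=0$ or $1$. The algebras $\ste(n)$ and $\ste(2)$ agree below degree $2^{n+1}$. So the kernel of an $\ste(2)$-projective cover of $H^*X$ vanishes below degree $d+2^{n+1}$, and it is again $\ste(n)$-free. Realize the cover by a map from $X$ to an EM module. The ordinary fibre of this map represents $DX$.

By induction, $D^sX$ has a representative with no homotopy below degree $d+(2^{n+1}-1)s$. Hence the telescope $X\otimes\one[v_0^{-1}]$ is zero. For $n=1$, the representative of $\Sigma^{-8s}D^{4s}X$ has no homotopy below degree $d+4s$, so $X\otimes\one[w^{-1}]$ is zero as well. This proves (1) and (2). For (3), apply (2) to $X\otimes\one/v_0$ and then \eqref{eq:koszul} to $LX$.
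\end{proof}

\begin{pro}\label{pro:recognition}
\begin{enumerate}
\item For every $X$, the map $\Gamma X\to X$ induces a stable isomorphism of $E[Q_2,P^1_2]$-modules. In particular $\MQ\Gamma X=\MQ X$ and $\MP\Gamma X=\MP X$.
\item Let $X$ and $X'$ be of finite type. A map $f:\Gamma X\to\Gamma X'$ is an isomorphism as soon as $\MQ f$ and $\MP f$ are.
\end{enumerate}
\end{pro}

\begin{proof}
The groups $\mathrm{Ext}^{1,1}$ and $\mathrm{Ext}^{4,12}$ of $E[Q_2,P^1_2]$ vanish. So, over this algebra, $H_*\one[v^{-1}]$ is a telescope of stably trivial maps, and is free. By (M3) the same holds for $H_*LX$, which gives (1).

For (2), let $C$ be the cone of $f$. Then $KC$ is the cone of a map $KX\to KX'$, so it is of finite type. It is $Q_0$- and $Q_1$-acyclic because $K$ is, and it is $Q_2$- and $P^1_2$-acyclic by (M3). By (M1) and Lemma \ref{lem:red}(2), $KC=0$. Hence $C=\Gamma C=0$.
\end{proof}

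\section{The modules attached to $\tmf_1(3)$ with reality}\label{sec:real}

We now show that, as far as $Q_2$- and $P^1_2$-homology can see, $T_j$ is a free $\Lambda$-module of rank one.

Let $R=\tmf_1(3)$. It is a commutative $\tmf$-algebra with $H^*R=\ste(2)\mm E[Q_0,Q_1,Q_2]$ \cite{LN,Mat}. This is $\ste(1)$ with doubled degrees. On it $P^1_2$ acts as the double of $Q_1$, so it acts freely, with image $\Sigma^6\Lambda$. The group $C_2$ acts on $R$ by $\tmf$-algebra maps, and $R$ has a Real orientation $MU_{\mathbb R}\to R$ \cite{HM}. Let $\alpha$ be the sign representation and $\rho=1+\alpha$.

\begin{nota}
Put $T_j=(S^{j\rho}\wedge R)^{hC_2}$ and $O_j=(S^{j\rho}\wedge R)_{hC_2}$. Let $\iota_j\in H^{2j}T_j$ be the pullback of the generator along $T_j\to\Sigma^{2j}R$. The product $T_iT_j\to T_{i+j}$ pulls $\iota_{i+j}$ back to $\iota_i\otimes\iota_j$. Let $z$ generate $H^1(BC_2;\F)$.
\end{nota}

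\begin{lemma}\label{lem:borel}
The $\F[z]$-module $H^*O_j$ is free, and its reduction modulo $z$ is $H^*\Sigma^{2j}R$. On $H^*O_j$ one has $Q_2\equiv zP^1_2$ modulo $z^2$.
\end{lemma}

\begin{proof}
The product of $n$ Real orientation classes is an equivariant map
$$S^{(j-n)\rho}\wedge(\CP)^{\wedge n}\longrightarrow S^{j\rho}\wedge R .$$
It sends the generator of $H^*R$ to the product $e_1\cdots e_n$ of the Euler classes. Hence it is injective on $H^*\Sigma^{2j}R$ for large $n$. The Borel cohomology of the source is $Ue_1\cdots e_n\F[z,e_1,\dots,e_n]$. Here $U$ is the Thom class of $(j-n)\rho$, and $e_i$ is $w_2$ of a plane bundle with $w_1=z$.

The Borel spectral sequence of the source collapses, so that of the target does too. This gives the first assertion, and shows that $H^*O_j/z^2$ embeds in the Borel cohomology of the source modulo $z^2$.

In the source, $Q_2z=z^8$ and $Q_2U=(j-n)z^7U$. Writing $z=t+t'$ and $e_i=tt'$, we find
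$$Q_2e_i=e_i(t^7+t'^7)=ze_i^4+z^5e_i^2+z^7e_i .$$
So $Q_2\equiv z\sum_i e_i^4\,\partial/\partial e_i$ modulo $z^2$. Modulo $z$, the derivation $\sum_i e_i^4\,\partial/\partial e_i$ is $P^1_2$.
\end{proof}

\begin{pro}\label{pro:T}
The object $T_j$ of $\Ccal$ is of finite type, $\MP T_j=0$, and $\MQ T_j$ is the free $\Lambda$-module on $\iota_j$. Moreover $T_{j+8}\simeq\Sigma^{16}T_j$.
\end{pro}

\begin{proof}
Filter $H^*O_j$ by powers of $z$; the filtration is finite in each degree. The layers are $P^1_2$-acyclic, so $\MP O_j=0$. In the spectral sequence for $Q_2$-homology, Lemma \ref{lem:borel} gives $E_1=(H^*\Sigma^{2j}R)[z]$ and $d_1=zP^1_2$. Only the kernel of $P^1_2$ in filtration zero survives. So restriction to $\Sigma^{2j}R$ is an $\ste(2)$-linear isomorphism $\MQ O_j\cong\Sigma^{2j+6}\Lambda$.

Next consider the norm sequence $O_j\to T_j\to\Sigma^jR^{tC_2}$. The unit of $R^{tC_2}$ factors through $\Phi^{C_2}MU_{\mathbb R}=MO$. So $R^{tC_2}$ is a retract of the EM module $MO\wedge R^{tC_2}$, and is zero in $\Ccal$. By Lemma \ref{lem:borel}, a basis of $H^*\Sigma^{2j}R$ lifts to Borel cohomology. Thus $H\otimes(S^{j\rho}\wedge R)$ is a finite sum of suspensions of $H$ with trivial action, on which the norm is zero in homotopy. As $H$ is dualizable, $O_j\to T_j$ is zero in homology. Therefore $T_j\to\Sigma^jR^{tC_2}\to\Sigma O_j$ is exact, and $O_j\cong DT_j$ in $\Ccal$. It follows that $T_j$ is of finite type, $\MP T_j=0$ and $\MQ T_j\cong\Sigma^{2j}\Lambda$.

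The same description of $H\otimes(S^{j\rho}\wedge R)$ shows that $T_j\to\Sigma^{2j}R$ is onto in homology. Since $j\rho-\alpha=(j-1)\rho+1$, we obtain a triangle
$$\Sigma T_{j-1}\to T_j\to\Sigma^{2j}R\to\Sigma^2DT_{j-1}.$$
The $Q_2$-homology of the last term starts in degree $2j+6$. So $\iota_j$ is nonzero in $\MQ T_j$, and generates it.

Finally, the bundle $8\alpha$ over $BC_2$ is string. The string orientation \cite{AHR} gives an equivalence $\tmf\wedge S^{8\alpha}\simeq\Sigma^8\tmf$ of modules with $C_2$-action, and the periodicity follows.
\end{proof}

\section{The computation of $\Gamma P^k$}\label{sec:torsion}

We first split $\Gamma P$. We then show that, for the objects which arise, $Q_2$-homology alone detects automorphisms. The multiplication table follows.

\subsection{Three maps out of $P$}
Write $H^*P=x\F[x]$ and $y=x^2$. One has $Q_ix^n=nx^{n+2^{i+1}-1}$ and $P^1_2x^n=\binom n2x^{n+6}$. So $P$ is $Q_0$-acyclic, its $Q_1$-homology is spanned by $y$, and
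$$\MQ P=\langle y,y^2,y^3\rangle,\qquad\MP P=\langle x,x^4,x^5\rangle .$$

The Kahn--Priddy map $\RP\to S^0$ is zero in homology, so it lifts to a map $\lambda:P\to D$. In cohomology, $\lambda$ sends an operation $\theta$ to $\theta(x^{-1})$, where $x^0$ is read as zero. Its images in $Q_1$-, $Q_2$- and $P^1_2$-homology are therefore spanned by $y$, $y^3$ and $x^5$.

The Real orientation, restricted to the fixed points $\RP\subset\CP$, gives a map $\bar x:P\to T_1$ with $\bar x^*\iota_1=y$. Using the products of the $T_j$, every monomial of degree $j$ in $\bar x_1,\dots,\bar x_k$ which involves all the variables gives a map $P^k\to T_j$. This map pulls $\iota_j$ back to the same monomial in $y_1,\dots,y_k$.

The third map was obtained by Bailey and Ricka \cite[Proposition 2.5]{BaR}; we construct it as an Euler class. Let $W$ be the $7$-skeleton of a minimal cell structure on $B\mathit{Spin}(8)$, with tautological bundle $\xi$. Its cohomology has basis $1,w_4,w_6,w_7$. We take as the definition of $B$
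$$B=(\tmf\wedge W^{-\xi})^\vee .$$

\begin{lemma}
There is a map $\beta:P\to B$ which identifies $H^*B$ with $\langle x,x^2,x^4,x^8\rangle\subset H^*P$.
\end{lemma}

\begin{proof}
Let $\ell$ be the tautological line bundle on $\RP$. On $\RP\times W$,
$$w(\ell\otimes\xi)=(1+x)^8+w_4(1+x)^4+w_6(1+x)^2+w_7(1+x).$$
So $\ell\otimes\xi-\xi$ is spin. Its class $p_1/2$ lies in $H^4(\RP;\Z)\oplus H^4(W;\Z)$. This class vanishes on $W$, where the bundle is trivial, and on $\RP$, where it is detected by $w_4(8\ell)=0$. The bundle is therefore string. The zero section of $\ell\otimes\xi$, followed by the Thom class, gives a map $\RP_+\wedge W^{-\xi}\to\tmf$. Its mod $2$ reduction is the Thom class of $-\xi$ times $x^8+w_4x^4+w_6x^2+w_7x$. Take for $\beta$ the restriction to $P$ of its adjoint.
\end{proof}

Thus $\MQ B=\langle y,y^2\rangle$ and $\MP B=\langle x,x^4\rangle$. Proposition \ref{pro:recognition} gives at once:

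\begin{corr}\label{cor:rankone}
The map $(\lambda,\beta)$ induces an isomorphism $\Gamma P\cong\Gamma D\oplus\Gamma B$.
\end{corr}

\subsection{Basic objects}

\begin{lemma}\label{lem:P}
The space $\MP B^2$ has dimension $2$ and is concentrated in degree $5$. The space $\MP B^3$ has dimension $4$.
\end{lemma}

\begin{proof}
Over $E[Q_1,P^1_2]$, the module $H^*B$ is the sum of $\langle x,x^4\rangle$ and of the $P^1_2$-acyclic module $\langle x^2,x^8\rangle$. By (M3) only the first summand contributes. By (M2), its $e$th tensor power is $E[t_1,\dots,t_e]$, on which $P^1_2$ acts as multiplication by $\sum_{i<l}t_it_l$. For $e=2$ the homology is spanned by $t_1$ and $t_2$. For $e=3$ the multiplication has rank $2$.
\end{proof}

\begin{de}
The \emph{basic objects} are the $\Gamma D^aB^e$ with $a\ge0$ and $0\le e\le2$, and the $\Gamma T_j$.
\end{de}

\begin{pro}\label{pro:endo}
Let $Z$ be a finite sum of basic objects. An endomorphism $f$ of $Z$ is an isomorphism as soon as $\MQ f$ is. The endomorphism ring of a basic object is local.
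\end{pro}

\begin{proof}
Write $Z=\Gamma X\oplus Z''$, where $X$ is a sum of modules $D^aB^e$ and $Z''$ is a sum of objects $\Gamma T_j$. The $\Lambda$-module $\MQ Z''$ is free. The module $\MQ X$ has no free summand, because it is killed by $Sq^2Sq^4$. So the endomorphisms of $\MQ X$ which factor through $\MQ Z''$ lie in the Jacobson radical of $\mathrm{End}_\Lambda(\MQ X)$. It follows that the component $f':\Gamma X\to\Gamma X$ of $f$ is an isomorphism on $\MQ$. Since $\MP Z''=0$, it remains to show that $\MP f'$ is an isomorphism.

By Proposition \ref{pro:recognition}(1), $f'$ induces a stable endomorphism of the finite $E[Q_2,P^1_2]$-module $H^*X$. Choose a representative. By Fitting's lemma, it is invertible on one summand and nilpotent on a complement, and this complement is $Q_2$-acyclic. We claim that the complement is free.

Otherwise some $H^*(D^aB^e)$ has a nonzero $Q_2$-acyclic summand $N$ without free summand, so that $Q_2P^1_2N=0$. Let $m\in N$ be a nonzero element of lowest degree. Then $P^1_2m$ is a $Q_2$-cycle, hence a $Q_2$-boundary, hence zero for degree reasons. Let $m'\in N$ be a nonzero element of highest degree. If $m'=P^1_2n$, then $Q_2n=0$ for degree reasons, so $n\in Q_2N$ and $m'=0$, which is absurd. Thus $m$ and $m'$ give nonzero classes in $P^1_2$-homology. Their degrees differ by at least $7$, because $Q_2m\neq0$. But the degrees of $\MP(D^aB^e)$ differ by at most $3$, by Lemma \ref{lem:P}. This proves the claim, and the first assertion.

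For a basic object $Z$, a graded endomorphism of $\MQ Z$ is invertible if and only if it is nonzero on the lowest class. This is clear when $\MQ Z$ is cyclic. In the remaining case $e=2$, it follows from
$$Sq^2(y_1y_2)=y_1^2y_2+y_1y_2^2,\qquad Sq^4(y_1y_2)=Sq^2(y_1^2y_2)=y_1^2y_2^2 .$$
So the non-invertible endomorphisms of $Z$ form an ideal.
\end{proof}

\subsection{The multiplication table}
The next proof realizes an exact sequence used for the same purpose in \cite[Section 2]{BBC}.

\begin{lemma}\label{lem:dual}
There is an isomorphism $\Gamma B\cong\Gamma DB^\vee$.
\end{lemma}

\begin{proof}
The spectrum $ko$ is a commutative $\tmf$-algebra with $H^*ko=\ste(2)\mm\ste(1)$ \cite{LN}. This module has one basis element in each of the degrees $0,4,6,7,10,11,13,17$. The bottom cell of the $ko$-module $ko^\vee$ gives a map $\Sigma^{-17}ko\to ko^\vee$. It is onto in cohomology, hence an equivalence.

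The spin Thom class defines a map $i:\Sigma^8B^\vee=\tmf\wedge W^{8-\xi}\to ko$, which is onto in cohomology. Its dual is a map $ko\to\Sigma^9B$, which is injective in cohomology. The composite is null, since its source has dimension $7$ and its target is $9$-connected. Hence $\Sigma^8B^\vee\to ko\to\Sigma^9B$ is an exact cofibre sequence.

Finally $H^*(ko\otimes K)=\ste(2)\otimes_{\ste(1)}H^*K$ is free, so $\Gamma ko=0$. Therefore $\Sigma^9\Gamma B\cong\Sigma^8\Gamma B^\vee[1]=\Sigma^9\Gamma DB^\vee$.
\end{proof}

Evaluation and coevaluation now give maps $c:\Gamma B^2\to\Gamma D$ and $u:\Gamma D\to\Gamma B^2$, which are nondegenerate on $\MQ$. For degree reasons, $c^*$ sends the generator of $\MQ D$ to
$$\omega_{12}=y_1y_2^2+y_1^2y_2,$$
and $u^*$ sends both $y_1y_2^2$ and $y_1^2y_2$ to this generator. Let $c_{12},c_{23}:\Gamma B^3\to\Gamma DB$ be the maps $c\otimes1$ and $1\otimes c$.

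\begin{thm}\label{thm:table}
There are isomorphisms in $\Ccal$
\begin{align*}
\Gamma P&\cong\Gamma D\oplus\Gamma B, & \Gamma B^3&\cong2\,\Gamma DB\oplus\Gamma T_3,\\
\Gamma DT_j&\cong\Gamma T_{j+3}, & \Gamma BT_j&\cong\Gamma T_{j+1}\oplus\Gamma T_{j+2}.
\end{align*}
The two components $\Gamma B^3\to\Gamma DB$ are $c_{12}$ and $c_{23}$.
\end{thm}

\begin{proof}
The first isomorphism is Corollary \ref{cor:rankone}. We use it to regard $\Gamma D$ and $\Gamma B$ as summands of $\Gamma P$.

Multiplication by $\bar x^m$ gives a map $PT_j\to T_{j+m}$, which pulls $\iota_{j+m}$ back to $y^m\otimes\iota_j$. By Proposition \ref{pro:T}, $\MQ(DT_j)$ is $\Lambda$-free on $y^3\otimes\iota_j$, and $\MQ(BT_j)$ is $\Lambda$-free on $y\otimes\iota_j$ and $y^2\otimes\iota_j$. All these objects are $P^1_2$-acyclic. Proposition \ref{pro:recognition} gives the second line.

It remains to show that
$$(c_{12},\ c_{23},\ \bar x_1\bar x_2\bar x_3):\Gamma B^3\to\Gamma DB\oplus\Gamma DB\oplus\Gamma T_3$$
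is an isomorphism. Put $p=y_1y_2y_3$, $m_i=py_i$ and $n_i=p^2/y_i$. On $\MQ$, the three components have images spanned by
$$\{m_1+m_2,\ n_1+n_2\},\qquad\{m_2+m_3,\ n_2+n_3\},\qquad\{p,\ \textstyle\sum m_i,\ \sum n_i,\ p^2\}.$$
Together these classes form a basis of $\MQ B^3$.

Now precompose $(c_{12},c_{23})$ with $(u\otimes1,1\otimes u)$. The result is an endomorphism of $2\,\Gamma DB$ which acts on $\MQ$ by the matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. It is an isomorphism by Proposition \ref{pro:endo}. So $(c_{12},c_{23})$ is injective on $\MP$, and it is bijective on $\MP$ by Lemma \ref{lem:P}. As $\MP T_3=0$, Proposition \ref{pro:recognition} applies.
\end{proof}

\begin{corr}\label{cor:torsionpart}
The object $\Gamma P^k$ is the sum of one copy of $\Gamma D^k$, of $2^m\binom k{2m+e}$ copies of $\Gamma D^{k-m-e}B^e$ for $m\geq0$ and $e=1,2$, and of objects $\Gamma T_j$.
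\end{corr}

\begin{proof}
Expand $\Gamma(D\oplus B)^k$. By induction, $\Gamma B^{2m+e}$ is the sum of $2^m$ copies of $\Gamma D^mB^e$ and of objects $\Gamma T_j$.
\end{proof}

\section{The splitting of $\tmf\wedge BV$}\label{sec:split}

A summand of $\Gamma P^k$ splits off $P^k$ when the projection onto it extends over $\Gamma P^k\to P^k$. We will modify the projections of Corollary \ref{cor:torsionpart} so that at most three of them fail to extend.

\subsection{The principal summand}

\begin{nota}
Let $M=\MQ P^k$. It has a basis of monomials in $y_1,\dots,y_k$ with all exponents in $\{1,2,3\}$. Setting every $y_i$ equal to $y$ gives a surjection of $\Lambda$-modules
$$M\longrightarrow\overline M=\langle y^k,y^{k+1},y^{k+2}\rangle,$$
whose kernel is $M^0=\sum_{i,l}(y_i+y_l)M$. One has $Sq^2y^n=ny^{n+1}$ and $Sq^4y^n=\binom n2y^{n+2}$. So the classes $y^j$ with $j\in J_k$ form a minimal generating set of $\overline M$.
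\end{nota}

\begin{de}\label{de:Y}
For $k\le2$, put $F_k=B^k$ and $\phi_k=\beta^{\otimes k}$. For $k\geq3$, put $F_k=\bigoplus_{j\in J_k}T_j$, and let $\phi_k:P^k\to F_k$ have components $\bar x_1^{\,j-k+1}\bar x_2\cdots\bar x_k$. Let $\pi_k=(\lambda^{\otimes k},\phi_k)$. The \emph{principal summand} $Y_k$ is the fibre of
$$LP^k\xrightarrow{\ L\pi_k\ }L(D^k\oplus F_k)\longrightarrow\Gamma(D^k\oplus F_k)[1].$$
\end{de}

Thus $\Gamma Y_k=\Gamma D^k\oplus\Gamma F_k$ and $LY_k=LP^k$. The next lemma identifies the latter.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item The map $\lambda^{\otimes k}$ induces an isomorphism $LP^k\cong L\Gamma_{v_0}D^k$.
\item There is a triangle $\Gamma F_k\to Y_k\to\Gamma_{v_0}D^k$.
\item For every transposition $\sigma$ of the factors of $P^k$, one has $L(1-\sigma)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:torsion}(1), $P^k=\Gamma_{v_0}P^k$. The cone of $\lambda^{\otimes k}$ is $Q_1$-acyclic, so Lemma \ref{lem:torsion}(3) gives (1).

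The cone of $\Gamma F_k\to Y_k$ is the fibre of $LP^k\to LD^k\to\Gamma D^k[1]$. By (1) this is $\Gamma_{v_0}D^k$, which gives (2).

Since $D$ is invertible, a transposition acts on $D^k$ by a scalar in $\pi_0\tmf=\Z_{(2)}$. Rationalization is defined on $\Ccal$ and identifies $D$ with $\one$, so this scalar is $1$. The isomorphism in (1) commutes with $\sigma$, and (3) follows.
\end{proof}

\subsection{Projections which extend}
Call a map $h:X\to X'$ \emph{negligible} if $Lh=0$. Negligible maps are closed under sums, and under composition and tensor product with arbitrary maps. A negligible map lifts to $\Gamma X'$. Hence $\Gamma h$, followed by any map, extends over $\Gamma X\to X$.

\begin{lemma}\label{lem:negligible}
\begin{enumerate}
\item There is a negligible map $g:P^2\to DB$ which sends the two basis elements of $\MQ(DB)$ to $y_1^3y_2+y_1^2y_2^2$ and $y_1^3y_2^2$.
\item Every class of degree $2j$ in $M^0$ is of the form $h^*\iota_j$ for a negligible map $h:P^k\to T_j$.
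\end{enumerate}
\end{lemma}

\begin{proof}
The map $(\lambda\otimes\beta)\circ(1-\sigma_{12})$ is negligible. It sends the basis elements to $y_1y_2(y_1+y_2)^2$ and $y_1^2y_2^2(y_1+y_2)$. Regard $P^2$ as a retract of $\tmf\wedge B(\Z/2)^2_+$, and precompose with the endomorphism of $P^2$ induced by the group automorphism which substitutes $x_1+x_2$ for $x_1$. Since $y_2^4=0$, this gives (1).

The space $M^0$ is spanned by the classes $y_1\cdots y_k(y_i+y_l)\mu$, with $\mu$ a monomial. The map $(\bar x_1\cdots\bar x_k\cdot\bar x_i)\circ(1-\sigma_{il})$ is negligible, and it realizes $y_1\cdots y_k(y_i+y_l)$. Let $V=(\Z/2)^k$. Tensor this map with the map $\tmf\wedge BV_+\to T_{\deg\mu}$ given by $\mu(\bar x_1,\dots,\bar x_k)$. Then compose with the diagonal $P^k\to P^k\wedge BV_+$ and with the product of the $T_j$. The result is negligible and realizes the given class.
\end{proof}

\begin{pro}\label{pro:split}
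The object $\Gamma D^k\oplus\Gamma F_k$ is a subsum of the decomposition of Corollary \ref{cor:torsionpart}. If $N$ is the sum of the other terms, then $P^k\cong Y_k\oplus N$. The functor $\Gamma$ takes the projection $P^k\to Y_k$ to $\Gamma\pi_k$.
\end{pro}

\begin{proof}
For $S\subset\{1,\dots,k\}$, let $f_S:P^k\to D^{k-|S|}B^{|S|}$ be $\beta$ on the factors in $S$ and $\lambda$ on the others. The image $M_S$ of $f_S^*$ is spanned by the monomials in which $y_i$ has exponent $3$ exactly when $i\notin S$. One has $M=\bigoplus_S M_S$.

Let $\Phi:\Gamma P^k\to Z'\oplus Z''$ be the isomorphism of Corollary \ref{cor:torsionpart}, where $Z''$ collects the $\Gamma T_j$. The components with target in $Z'$ are of two kinds. The first kind are the $f_S$ with $|S|\le2$. The second kind are composites which begin with some $f_S$, $|S|\geq3$, followed by $c_{12}\otimes1$ or $c_{23}\otimes1$. We modify $\Phi$ in three steps, keeping it bijective on $\MQ$.

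\emph{Step 1: the components of the second kind.} For $m=1,2$ one has
$$y_3^m\omega_{12}+y_1^m\omega_{23}+y_2^m\omega_{13}=0 .$$
Hence $c_{12}$ has the same effect on $\MQ$ as $c_{23}(1-\sigma_{12})$, and $c_{23}$ has the same effect as $c_{12}(1-\sigma_{23})$. Make these replacements. The map $f_S$ intertwines these transpositions with transpositions of $P^k$, so the new components extend over $P^k$ by Lemma \ref{lem:local}(3). Their images on $\MQ$ lie in $M^0$.

\emph{Step 2: the components $f_S$ with $|S|\in\{1,2\}$ and $|S|<k$.} Choose $l\notin S$ and $i\in S$. In $f_S$, replace the factor $\lambda\otimes\beta$ in positions $(l,i)$ by the map $g$ of Lemma \ref{lem:negligible}. The new component is negligible. On $\MQ$ it differs from the old one by a map into $M_{S\cup\{l\}}$. The change is thus unitriangular with respect to $|S|$, and bijectivity is preserved. The new image lies in $M^0$, because the two classes hit by $g$ are $y_l^2y_i(y_l+y_i)$ and $y_l^3y_i(y_l+y_i)$.

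\emph{Step 3: the components with target in $Z''$.} These occur only for $k\geq3$. Let $M'\subset M$ be the image of $\MQ Z'$ after Steps 1 and 2. The class $y_1^3\cdots y_k^3$ hit by $f_\emptyset=\lambda^{\otimes k}$ lies in $M^0$, so $M'\subset M^0$. The quotient $M/M'\cong\MQ Z''$ is a free $\Lambda$-module which maps onto $\overline M$.

The classes $y_1^{j-k+1}y_2\cdots y_k$, for $j\in J_k$, map to a minimal generating set of $\overline M$. So they are part of a homogeneous basis of $M/M'$. After subtracting $\Lambda$-multiples of them, we may assume that the other basis elements are represented in $M^0$. Realize the former by $\phi_k$, and the latter by negligible maps as in Lemma \ref{lem:negligible}(2). The degrees of a homogeneous basis do not depend on the basis. So these maps together have target $Z''$, and we use them as the new components.

We obtain a map $\Psi=(\Gamma\pi_k,f):\Gamma P^k\to(\Gamma D^k\oplus\Gamma F_k)\oplus N$, which is bijective on $\MQ$, and in which $f$ extends to a map $\tilde f:P^k\to N$. Proposition \ref{pro:endo}, applied to $\Psi\Phi^{-1}$, shows that $\Psi$ is an isomorphism. Let $s:N\to\Gamma P^k\to P^k$ be given by $\Psi^{-1}$. Then $\tilde fs=1$, so $P^k$ is the sum of $N$ and of the cone of $s$. The octahedral axiom, applied to the two factors of $s$, identifies this cone with the fibre of
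$$LP^k\to\Gamma P^k[1]\xrightarrow{\ \Gamma\pi_k[1]\ }\Gamma(D^k\oplus F_k)[1].$$
By naturality, this fibre is $Y_k$.
\end{proof}

\subsection{Indecomposability}

\begin{pro}\label{pro:indec}
The endomorphism ring of $Y_k$ in $\Ccal$ is local.
\end{pro}

\begin{proof}
We first show that $Y_k$ is indecomposable. Its $Q_1$-homology has dimension one. So a nontrivial decomposition would have a nonzero $Q_1$-acyclic summand. By Lemma \ref{lem:torsion}(2), this is also a summand of $\Gamma Y_k$. By the Krull--Schmidt theorem and Proposition \ref{pro:endo}, it contains one of the basic summands $Z$ of $\Gamma D^k\oplus\Gamma F_k$. Let $\psi:P^k\to Y_k\to Z$ be the projection. We take $Z$ reduced, so that it is a retract of the module $P^k$.

Suppose that $Z=\Gamma D^k$. Over $E[Q_1,P^1_2]$, the module $H^*P$ is the sum of $\langle x,x^2,x^4,x^5,x^8\rangle$ and of the free module on the $x^{4n+3}$. So $H^*P^k$, and its summand $H^*Z$, are sums of a finite module and a free one. For such a module, the dimensions of the $Q_1$- and $P^1_2$-homologies have the same parity. For $Z$ they are $0$ and $1$, a contradiction.

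Otherwise $Z=\Gamma T_j$, or $Z=\Gamma B^k$ with $k\le2$, in which case we put $j=k$. Let $\zeta\in M$ be the image under $\psi^*$ of the lowest class of $\MQ Z$. If $k\le2$, then $\zeta=y_1\cdots y_k$. If $k\geq3$, then $\zeta$ generates a free summand of $\MQ Y_k=\MQ D^k\oplus\MQ F_k$, where $\MQ D^k\subset M^0$ and $\MQ F_k\to\overline M$ is a projective cover. In both cases $\zeta\notin M^0$.

On the other hand, the lowest class of $\MQ Z$ is pulled back along a map $Z\to\Sigma^{2j}R$. So it has a representative killed by $Q_0$ and $Q_1$. As $H^*Z$ is free over $E[Q_0,Q_1]$, the class $\zeta$ has a representative in the image of $Q_0Q_1$. Define $\delta:H^*P^k\to x^{2k-1}\F[x]$ by sending a monomial of degree $n$ to $x^n$ if it has at most one odd exponent, and to zero otherwise. This map commutes with $Q_0$, $Q_1$ and $Q_2$, and it induces $M\to\overline M$ on $Q_2$-homology. Since $Q_0Q_1$ is zero on the target, $\zeta\in M^0$. This is a contradiction, so $Y_k$ is indecomposable.

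The homotopy groups of $Y_k^{red}$ are finite. So for any self-map $f$, the composite $\mathrm{holim}_f\,Y_k^{red}\to Y_k^{red}\to\mathrm{hocolim}_f\,Y_k^{red}$ is an equivalence. By indecomposability, either $f$ is an equivalence or its telescope is zero. Thus $f$ is invertible exactly when it is nonzero on $Q_1$-homology, and the non-invertible maps form an ideal.
\end{proof}

\subsection{The main theorem and its consequences}

\begin{thm}\label{thm:main}
In $\Ccal$ one has $P\cong Y_1$, $P^2\cong Y_2\oplus2\,\Gamma DB$, and for $k\geq3$
$$P^k\cong Y_k\oplus\bigoplus_{e=1,2}\ \bigoplus_{m\geq0}2^m\binom{k}{2m+e}\,\Gamma D^{k-m-e}B^e\ \oplus\ \bigoplus_jn_{k,j}\,\Gamma T_j ,$$
with $n_{k,j}$ given by \eqref{eq:n}. All the summands have local endomorphism rings, and $\Gamma T_j\cong\Sigma^{-16j}D^{3j}\Gamma T_0$.

Consequently, the $\tmf$-module $\tmf\wedge(\RP)^{\wedge k}$ is equivalent to the wedge of the reduced forms of these summands and of one suspension of $H\F_2$ for each free summand of its cohomology over $\ste(2)$.
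\end{thm}

\begin{proof}
The decomposition is Proposition \ref{pro:split} with Corollary \ref{cor:torsionpart}. Give $q$ degree $2$. The Poincar\'e series of $\MQ D$, $\MQ B$ and $\MQ T_j$ are $q^3$, $q+q^2$ and $q^j(1+q+q^2+q^3)$, which yields \eqref{eq:n}. The endomorphism rings are local by Propositions \ref{pro:endo} and \ref{pro:indec}. Theorem \ref{thm:table} and Proposition \ref{pro:T} give $D^{3j}\Gamma T_0\cong\Gamma T_{9j}\cong\Sigma^{16j}\Gamma T_j$. The last assertion is Lemma \ref{lem:red}.
\end{proof}

\begin{ex}
In ranks three and four,
\begin{align*}
P^3&\cong Y_3\oplus2\,\Gamma DB\oplus3\,\Gamma D^2B\oplus3\,\Gamma DB^2,\\
P^4&\cong Y_4\oplus8\,\Gamma D^2B\oplus4\,\Gamma D^3B\oplus2\,\Gamma DB^2\oplus6\,\Gamma D^2B^2\oplus4\,\Gamma T_6 .
\end{align*}
In rank two, compare with the stable splitting $\RP\wedge\RP\simeq BA_4\vee L(2)\vee L(2)$ \cite{MP}. The $Q_2$-homology of $BA_4$ has dimension $5$. Hence $Y_2\cong\tmf\wedge BA_4$ and $\Gamma DB\cong\tmf\wedge L(2)$.
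\end{ex}

\begin{rk}\label{rk:distinct}
Since $\Gamma ko=0$, Lemma \ref{lem:local}(2) gives $ko\otimes P^k\cong ko\otimes Y_k\cong ko\otimes D^{k-1}P$. This is the theorem of Stolz and Yu. Nothing similar holds over $\tmf$. For $k\geq3$, the homologies of $Y_k$ for $Q_1$, $Q_2$ and $P^1_2$ start in degrees $2k$, $2k$ and $5k$. The functor $\Sigma^tD^s$ shifts these degrees by $t+2s$, $t+6s$ and $t+5s$. So, for $k,l\geq3$, an isomorphism $Y_k\cong\Sigma^tD^sY_l$ forces $k=l$.
\end{rk}

\begin{corr}
Let $G$ be a finite group with an elementary abelian Sylow $2$-subgroup $V$ of rank $r$. Then $\tmf\wedge BG$ is, at the prime $2$, the wedge of an EM module and of finitely many of the summands listed in Theorem \ref{thm:main} for $k\le r$.
\end{corr}

\begin{proof}
The transfer makes $BG$ a stable retract of $BV$. Apply the Krull--Schmidt theorem in $\Ccal$.
\end{proof}

\begin{corr}
Let $V$ have rank $r$, and define integers $a_r,b_r$ by $(2+\sqrt2)^r=a_r+b_r\sqrt2$. Then $\tmf\wedge BV_+$ is $K(2)$-locally the sum of
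\begin{itemize}
\item $2^r$ copies of $\tmf$, $b_r$ copies of $B$ and $(a_r-2^r)/2$ copies of $B^2$,
\item $(4^r+2^r-2a_r-2b_r)/4$ suspensions of $\TMF_0(3)$, by multiples of $16$.
\end{itemize}
\end{corr}

\begin{proof}
Localization at $K(2)$ kills EM modules. So it is defined on $\Ccal$, and it identifies $D$ with $\one$. The telescopes of $2$ and of an element of $\pi_8\tmf$ are $K(2)$-acyclic. Indeed, $R$ is the smash product of $\tmf$ with a finite complex with even cells \cite{Mat}, and $\pi_8R$ lies in the ideal $(2,v_1)$. Hence $\Gamma X\to X$ is a $K(2)$-equivalence. Moreover $T_0$ is $K(2)$-equivalent to $O_0$, and so to $\TMF_1(3)_{hC_2}\simeq\TMF_0(3)$.

By Theorem \ref{thm:table}, the first three multiplicities are the coefficients of $(2+t)^r$ in $\Z[t]/(t^3-2t)$. They are found by evaluating at $t=0$ and $t=\pm\sqrt2$. The last one follows because $\MQ(\tmf\wedge BV_+)$ has dimension $4^r$.
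\end{proof}

\begin{rk}
All four kinds of summand occur in rank three. So, for any $\theta\in\pi_*L_{K(2)}\tmf$, the exponent of the $\theta$-power torsion in $(L_{K(2)}\tmf)^*(BV)$ is the same for all $V$ of rank at least three. In the language of \cite{Ric}, the height of detection of the $\theta$-tower does not depend on such a $V$.
\end{rk}

\end{document}
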